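\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\newcommand{\Xm}{X_{\mathrm{m}}}
\newcommand{\Gm}{\Gamma_{\mathrm{m}}}
\newcommand{\capa}{\mathrm{cap}_\beta}

\begin{document}
\title{The addition rule for a series of metastable states\\
by counting visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite Markov chains at low temperature that reach the ground state
by passing through two metastable states of different energies. For
reversible chains, Cirillo, Nardi, and Spitoni showed that the prefactor of
the mean transition time is the sum of the prefactors of the two stages. We
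give a short and self--contained proof of their theorem, based on one
inequality between mean numbers of visits. It needs neither variational
principles nor estimates of the equilibrium potential, and it does not use
reversibility. As an application of the method, we obtain an addition rule
for an arbitrary set of metastable states.
\end{abstract}

\section{Introduction}
\label{s:int}
\par\noindent
At low temperature, a stochastic lattice system in a finite volume can stay
away from its ground state for an exponentially long time. Two classical
theories describe how such a metastable state is left: the \emph{pathwise
approach} \cite{MNOS,OV} and the \emph{potential theoretic approach}
\cite{BEGK,BdH}. A related description in terms of the trace process is given
in \cite{BL}.

In the pathwise approach, as formulated in \cite{MNOS} and extended to
non--reversible chains in \cite{CNSo}, each state is assigned a stability
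level. This is the barrier separating it from the states of lower energy. The
metastable states are those with the largest level, and this level is the
exponential rate of the exit time.

The potential theoretic approach also gives the prefactor, by expressing mean
hitting times through capacities. With this method Cirillo, Nardi, and
Spitoni \cite{CNS} treated two metastable states forming a series, and proved
that the two prefactors add up. Bet, Jacquier, and Nardi \cite{BJN} extended
the result, in the same framework, to series containing states of equal
energy.

The proof in \cite{CNS} treats the two stages separately and joins them with
the strong Markov property. For each stage, reversibility is used to write
the mean time in terms of the equilibrium potential. A renewal argument
bounds this potential by a ratio of capacities. The capacities are estimated
from above and from below by variational principles. The resulting
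communication heights are then compared in two lemmas on the energy
landscape, which rely on \cite[Theorem~2.3]{CN}. A second route, also
indicated in \cite{CNS}, combines \cite[Theorem~3.6]{CN} with the general
theory of \cite[Chapter~8]{BdH}.

Here we replace these steps by one observation. An excursion from a state $z$
contains on average at most $\mu(y)/\mu(z)$ visits to a state $y$, where
$\mu$ is the stationary measure. So, if $z$ has lower energy than $y$, the
time spent at $y$ after the first visit to $z$ is on average a vanishing
fraction of the total time. Such an error can be moved to the left--hand side
of the equation for the mean total time, which therefore never has to be
estimated in advance. In particular, we do not follow a state down to the
ground state. One path to some state of lower energy is enough, and the
definition of the stability level provides it.

The tools are classical. The identities for mean numbers of visits are
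textbook facts \cite[Section~2.2]{AF}, \cite[Section~1.7]{N}, and we recall
their short proofs. For reversible chains our inequality \eqref{edge} is a
familiar property of electrical networks, see \cite{DS} for the dictionary:
no edge carries more than the total current. Betz and Le Roux \cite{BLR}
already used hitting time identities in place of variational principles, to
study escape probabilities and stationary measures of non--reversible
metastable chains. The principle that the time spent outside the metastable
and stable states is negligible is central in \cite{BL}, where it is
formulated for deterministic time windows. Our contribution is the short
derivation of such a bound up to a hitting time (Lemma~\ref{l:rest}), and of
the addition rule from it.

As an application, we treat any number of metastable states, with no
assumption on their energies or on the order in which they are visited. We do
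not revisit the model dependent task of checking the hypotheses of the
addition rule. For the Blume--Capel model we refer to \cite{CNS,LL}.

Section~\ref{s:model} contains the definitions and the statements, and
Section~\ref{s:proof} the proofs. The application is in
Section~\ref{s:many}. The appendix recalls why two standard definitions of
capacity agree.

\section{Model and results}
\label{s:model}
\par\noindent
We describe the class of chains, recall the three conditions of \cite{CNS},
and state the theorems.

\subsection{Markov chains with rare transitions}
\label{s:chains}
\par\noindent
Let $X$ be a finite set. For each $\beta>0$, let $(\xi_t)_{t\ge0}$ be an
irreducible discrete time Markov chain on $X$, with transition matrix
$p_\beta$ and stationary measure $\mu_\beta$. We suppose that the set
$Q=\{(x,y):p_\beta(x,y)>0\}$ does not depend on $\beta$. We also suppose that
there are a \emph{cost} $\Delta:Q\to[0,\infty)$ and a non--constant
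\emph{energy} $H:X\to\mathbb{R}$ such that, as $\beta\to\infty$,
\begin{equation}
\label{rare}
p_\beta(x,y)=e^{-\beta\Delta(x,y)+o(\beta)}
\qquad\textrm{and}\qquad
\frac{\mu_\beta(x)}{\mu_\beta(y)}=e^{-\beta[H(x)-H(y)]+o(\beta)}
\end{equation}
for $(x,y)\in Q$ and for $x,y\in X$, respectively. The chains of \cite{CNS}
belong to this class. There it is further required that the chain be
aperiodic and reversible, and that the terms $o(\beta)$ have finite limits.

We write $\PP_x$ and $\EE_x$ for probability and expectation when $\xi_0=x$,
and we set
\[
\tau_B:=\min\{t\ge0:\xi_t\in B\},
\qquad
\tau_x^+:=\min\{t\ge1:\xi_t=x\}.
\]
Braces around singletons are often omitted. For a nonempty $B\subset X$ and
$x\notin B$, the \emph{capacity} is
\begin{equation}
\label{cap}
\capa(x,B):=\mu_\beta(x)\,\PP_x(\tau_B<\tau_x^+).
\end{equation}
It is positive by irreducibility. For reversible chains it is the usual
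minimum of the Dirichlet form, see Appendix~\ref{s:app}. We abbreviate
\begin{equation}
\label{R}
R(x,B):=\frac{\mu_\beta(x)}{\capa(x,B)}=\frac{1}{\PP_x(\tau_B<\tau_x^+)}.
\end{equation}

\subsection{Energy landscape and metastable states}
\par\noindent
A \emph{path} is a sequence $\omega=(\omega_0,\dots,\omega_n)$, with $n\ge1$,
whose consecutive pairs belong to $Q$. Its \emph{height} is
\[
\Phi_\omega:=\max_{0\le i<n}\,[H(\omega_i)+\Delta(\omega_i,\omega_{i+1})].
\]
Let $\Xs$ be the set of \emph{ground states}, that is, of global minimizers
of $H$. For $x\notin\Xs$ let $I_x:=\{z\in X:H(z)<H(x)\}$. The \emph{stability
level} of $x$ is
\begin{equation}
\label{V}
V_x:=\min\{\Phi_\omega:\ \omega\textrm{ is a path from $x$ to a state of }
I_x\}-H(x).
\end{equation}
The \emph{maximal stability level} and the set of \emph{metastable states}
are
\[
\Gm:=\max_{x\notin\Xs}V_x
\qquad\textrm{and}\qquad
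\Xm:=\{x\notin\Xs:V_x=\Gm\}.
\]
We put $M:=\Xm\cup\Xs$, so that $V_y<\Gm$ for every $y\notin M$.

\subsection{Series of metastable states}
\par\noindent
The first condition fixes the landscape, the second says that the two
metastable states form a series, and the third specifies the two prefactors.

\begin{condition}
\label{c:land}
One has $\Xs=\{x_0\}$ and $\Xm=\{x_1,x_2\}$, with $H(x_2)>H(x_1)$.
\end{condition}

\begin{condition}
\label{c:series}
As $\beta\to\infty$, one has $\PP_{x_2}(\tau_{x_0}<\tau_{x_1})\to0$.
\end{condition}

\begin{condition}
\label{c:pref}
For some constants $k_1,k_2\in(0,\infty)$,
\[
R(x_2,\{x_1,x_0\})=\frac{e^{\beta\Gm}}{k_2}[1+o(1)]
\qquad\textrm{and}\qquad
R(x_1,x_0)=\frac{e^{\beta\Gm}}{k_1}[1+o(1)].
\]
\end{condition}

\subsection{Main results}
\par\noindent
The addition rule below is the main theorem of \cite{CNS}, stated here for
the larger class of chains of Section~\ref{s:chains}.

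\begin{theorem}
\label{t:add}
Under Conditions~\ref{c:land}, \ref{c:series}, and \ref{c:pref},
\begin{equation}
\label{add}
\EE_{x_2}[\tau_{x_0}]
=e^{\beta\Gm}\Big(\frac1{k_1}+\frac1{k_2}\Big)[1+o(1)].
\end{equation}
\end{theorem}

The next two statements contain the other theorems of
\cite[Section~2.6]{CNS}. They play no role in our proof of
Theorem~\ref{t:add}, but they follow from the same argument and one further
estimate.

\begin{theorem}
\label{t:stages}
Under Condition~\ref{c:land},
\[
\EE_{x_2}[\tau_{\{x_1,x_0\}}]=R(x_2,\{x_1,x_0\})[1+o(1)],
\qquad
\EE_{x_1}[\tau_{x_0}]=R(x_1,x_0)[1+o(1)].
\]
If Condition~\ref{c:pref} holds as well, these two mean times are asymptotic
to $e^{\beta\Gm}/k_2$ and $e^{\beta\Gm}/k_1$, respectively.
\end{theorem}

\begin{theorem}
\label{t:pta}
Under Condition~\ref{c:land}, the set $M=\{x_0,x_1,x_2\}$ is metastable in
the potential theoretic sense. That is,
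$R(y,M)/R(x,M\setminus\{x\})\to0$ for all $y\notin M$ and $x\in M$.
\end{theorem}

\section{Proof of results}
\label{s:proof}
\par\noindent
From now on we write $p$ and $\mu$ for $p_\beta$ and $\mu_\beta$, and $B$
denotes a nonempty subset of $X$. Let
\[
N_B(x,y):=\sum_{t\ge0}\PP_x(\xi_t=y,\ t<\tau_B)
\]
be the mean number of visits to $y$ before $\tau_B$. It vanishes if $x$ or
$y$ is in $B$. We have
\begin{equation}
\label{total}
\EE_x[\tau_B]=\sum_{y\notin B}N_B(x,y),
\end{equation}
and this number is finite because the chain is finite and irreducible.

We use two standard facts. The first is
\begin{equation}
\label{geom}
N_B(x,y)=\PP_x(\tau_y<\tau_B)\,R(y,B)
\qquad\textrm{for } y\notin B.
\end{equation}
Indeed, once the chain has reached $y$, the number of its visits to $y$
before $\tau_B$ is geometric with success probability
$\PP_y(\tau_B<\tau_y^+)$.

The second concerns an \emph{excursion} from $z$, namely the part of the
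trajectory from a visit to $z$ up to, and excluding, the next one. Its mean
number of visits to $y$ satisfies
\begin{equation}
\label{exc}
\sum_{t\ge0}\PP_z(\xi_t=y,\ t<\tau_z^+)\le\frac{\mu(y)}{\mu(z)}.
\end{equation}
To see this, start the chain from $\mu$ and fix $n$. For $t\le n$, the term
of index $t$, multiplied by $\mu(z)$, is the probability that $\xi_n=y$ and
that the last visit to $z$ in $[0,n]$ occurs at time $n-t$. These events are
disjoint, so their probabilities add up to at most $\mu(y)$. Now let
$n\to\infty$.

\begin{lemma}
\label{l:key}
For all $x,y,z\in X$,
\[
0\le N_B(x,y)-N_{B\cup\{z\}}(x,y)\le\frac{\mu(y)}{\mu(z)}\,N_B(x,z).
\]
In particular, if $H(z)<H(y)$, then
$N_B(x,y)=N_{B\cup\{z\}}(x,y)+o(\EE_x[\tau_B])$.
\end{lemma}

\par\noindent
\textit{Proof.\/}
The difference is the mean number of visits to $y$ at times $t$ with
$\tau_z\le t<\tau_B$. Each such visit belongs to an excursion from $z$ which
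starts at some time $s<\tau_B$. By the Markov property at time $s$ and
\eqref{exc}, the difference is at most
\[
\sum_{s\ge0}\PP_x(\xi_s=z,\ s<\tau_B)\,\frac{\mu(y)}{\mu(z)}
=\frac{\mu(y)}{\mu(z)}\,N_B(x,z).
\]
The last claim follows from \eqref{rare} and $N_B(x,z)\le\EE_x[\tau_B]$.
\qed

\begin{lemma}
\label{l:rest}
There is $\delta>0$ such that, for all $x$ and $B$ and for $\beta$ large
enough,
\[
\sum_{y\notin M}N_B(x,y)
\le e^{-\beta\delta}\big(\EE_x[\tau_B]+e^{\beta\Gm}\big).
\]
\end{lemma}

\par\noindent
\textit{Proof.\/}
Let $(u,v)\in Q$ with $u\neq v$. At each visit to $u$ the chain jumps to $v$
with probability $p(u,v)$, so $N_{B\cup\{v\}}(x,u)\le1/p(u,v)$. Hence
Lemma~\ref{l:key} gives
\begin{equation}
\label{edge}
\frac{N_B(x,u)}{\mu(u)}-\frac{N_B(x,v)}{\mu(v)}\le\frac{1}{\mu(u)\,p(u,v)}.
\end{equation}
Fix $y\notin M$. By \eqref{V} there is a path $(\omega_0,\dots,\omega_n)$ of
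height $H(y)+V_y$ from $y$ to a state $z$ with $H(z)<H(y)$. We may take its
consecutive states to be distinct. Summing \eqref{edge} along the path and
multiplying by $\mu(y)$, we find
\begin{align*}
N_B(x,y)
&\le\frac{\mu(y)}{\mu(z)}\,N_B(x,z)
+\sum_{i=0}^{n-1}\frac{\mu(y)}{\mu(\omega_i)\,p(\omega_i,\omega_{i+1})}\\
&\le e^{-\beta[H(y)-H(z)]+o(\beta)}\,\EE_x[\tau_B]+e^{\beta V_y+o(\beta)},
\end{align*}
where the second line uses \eqref{rare}. Since $H(y)>H(z)$, $V_y<\Gm$, and
$X$ is finite, the lemma follows by summing over $y$.
\qed

\par\noindent
\textit{Proof of Theorem~\ref{t:add}.\/}
Put $T:=\EE_{x_2}[\tau_{x_0}]$ and consider the sum \eqref{total} with
$x=x_2$ and $B=\{x_0\}$. By \eqref{geom}, the state $x_1$ contributes
\[
N_{x_0}(x_2,x_1)=\PP_{x_2}(\tau_{x_1}<\tau_{x_0})\,R(x_1,x_0).
\]
By Lemma~\ref{l:key} with $z=x_1$, and again by \eqref{geom}, the state $x_2$
contributes
\[
N_{x_0}(x_2,x_2)=N_{\{x_1,x_0\}}(x_2,x_2)+o(T)=R(x_2,\{x_1,x_0\})+o(T).
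\]
By Lemma~\ref{l:rest}, the other states contribute $o(T)+o(e^{\beta\Gm})$.
Therefore
\[
T\,[1+o(1)]
=R(x_2,\{x_1,x_0\})+\PP_{x_2}(\tau_{x_1}<\tau_{x_0})\,R(x_1,x_0)
+o(e^{\beta\Gm}),
\]
and Conditions~\ref{c:series} and \ref{c:pref} give \eqref{add}.
\qed

This completes the proof of the addition rule. Theorems~\ref{t:stages} and
\ref{t:pta} do not assume Condition~\ref{c:pref}, so for them we need a lower
bound on $R$.

\begin{lemma}
\label{l:low}
If $x\in\Xm$ and $B\subset I_x$, then $R(x,B)\ge e^{\beta\Gm+o(\beta)}$.
\end{lemma}

\par\noindent
\textit{Proof.\/}
Start the chain at $x$. If $\tau_B<\tau_x^+$, then by \eqref{V} the first
excursion contains a jump $(u,v)\in Q$ with $H(u)+\Delta(u,v)\ge H(x)+\Gm$.
For each such pair, \eqref{exc} and \eqref{rare} bound the mean number of
jumps from $u$ to $v$ in the excursion by
$\mu(u)p(u,v)/\mu(x)\le e^{-\beta\Gm+o(\beta)}$. Summing over the pairs gives
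$\PP_x(\tau_B<\tau_x^+)\le e^{-\beta\Gm+o(\beta)}$.
\qed

\par\noindent
\textit{Proof of Theorem~\ref{t:stages}.\/}
Let $(x,B)$ be $(x_2,\{x_1,x_0\})$ or $(x_1,\{x_0\})$, and put
$T:=\EE_x[\tau_B]$. In \eqref{total} the state $x$ contributes $R(x,B)$. In
the first case the other metastable state is in $B$. In the second case it
contributes $o(T)$, by Lemma~\ref{l:key} with $y=x_2$ and $z=x_1$, because
$N_{\{x_1,x_0\}}(x_1,x_2)=0$. By Lemmas~\ref{l:rest} and \ref{l:low}, the
states outside $M$ contribute $o(T)+o(R(x,B))$. Thus $T=R(x,B)[1+o(1)]$.
\qed

\par\noindent
\textit{Proof of Theorem~\ref{t:pta}.\/}
For $y\notin M$ and large $\beta$, \eqref{total} and Lemma~\ref{l:rest} with
$B=M$ give
\[
R(y,M)=N_M(y,y)\le\EE_y[\tau_M]\le2e^{\beta(\Gm-\delta)}.
\]
By \eqref{R} and a union bound, it remains to prove that
$\PP_x(\tau_z<\tau_x^+)\le e^{-\beta\Gm+o(\beta)}$ for distinct $x,z\in M$.
If $H(z)<H(x)$, this is Lemma~\ref{l:low}. Otherwise $H(z)>H(x)$. An
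excursion from $x$ contains on average $\PP_x(\tau_z<\tau_x^+)R(z,x)$ visits
to $z$, and by \eqref{exc} this number is at most one for large $\beta$. We
conclude by applying Lemma~\ref{l:low} to $R(z,x)$.
\qed

\section{Application to an arbitrary set of metastable states}
\label{s:many}
\par\noindent
None of the three lemmas uses Conditions~\ref{c:land}--\ref{c:pref}, so the
same count can be made in any landscape. For $y\in\Xm$, let $B_y:=M\cap I_y$
be the set of metastable or ground states with energy lower than that of $y$.

\begin{theorem}
\label{t:many}
For any chain as in Section~\ref{s:chains} and any $x\in\Xm$,
\begin{equation}
\label{many}
\EE_x[\tau_{\Xs}]
=[1+o(1)]\sum_{y\in\Xm}\PP_x(\tau_y<\tau_{B_y})\,R(y,B_y).
\end{equation}
\end{theorem}

\par\noindent
\textit{Proof.\/}
Put $T:=\EE_x[\tau_{\Xs}]$ and fix $y\in\Xm$. Enlarge $\Xs$ to $B_y$ by
adding one state at a time. Each added state has energy lower than $H(y)$,
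and each intermediate set has mean hitting time at most $T$. Hence
Lemma~\ref{l:key} and \eqref{geom} give
\[
N_{\Xs}(x,y)=N_{B_y}(x,y)+o(T)=\PP_x(\tau_y<\tau_{B_y})\,R(y,B_y)+o(T).
\]
By Lemmas~\ref{l:rest} and \ref{l:low}, the states outside $M$ contribute
$o(T)+o(R(x,B_x))$ to \eqref{total}. Since $R(x,B_x)$ is the term $y=x$ of
the sum in \eqref{many}, the theorem follows.
\qed

For example, let $\Xs=\{x_0\}$ and $\Xm=\{x_1,\dots,x_n\}$, with
$H(x_n)>\dots>H(x_1)$. Suppose that these states form a series, in the sense
that $\PP_{x_n}(\tau_{x_n}<\tau_{x_{n-1}}<\dots<\tau_{x_0})\to1$. For $x=x_n$
every probability in \eqref{many} then tends to one, and
\[
\EE_{x_n}[\tau_{x_0}]
=[1+o(1)]\sum_{i=1}^n
\frac{\mu_\beta(x_i)}{\capa(x_i,\{x_{i-1},\dots,x_0\})}.
\]

\appendix
\section{Capacity and Dirichlet form}
\label{s:app}
\par\noindent
In \cite{CNS} the chain is reversible, and $\capa(x,B)$ is defined as the
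minimum of $D(f,f)$ over the functions $f:X\to[0,1]$ with $f(x)=1$ and $f=0$
on $B$, where
\[
D(f,g):=\frac12\sum_{u,v\in X}\mu(u)p(u,v)[f(u)-f(v)][g(u)-g(v)].
\]
The equality of this minimum with \eqref{cap} is classical, see
\cite[Chapter~7]{BdH}, and is also used in \cite{CNS}. We need it only to
identify our statements with theirs, and we recall the argument.

By reversibility, $D(f,g)=\sum_u\mu(u)f(u)[g(u)-(pg)(u)]$, where
$(pg)(u)=\sum_vp(u,v)g(v)$. The function $h(u):=\PP_u(\tau_x<\tau_B)$ is
admissible and satisfies $h=ph$ outside $B\cup\{x\}$. Therefore
\[
D(h,h)=\mu(x)[1-(ph)(x)]=\mu(x)\,\PP_x(\tau_B<\tau_x^+).
\]
For any admissible $f$, the difference $f-h$ vanishes on $B\cup\{x\}$, so
$D(f-h,h)=0$. It follows that $D(f,f)=D(h,h)+D(f-h,f-h)\ge D(h,h)$.

\end{document}
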